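\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Analytic hypoellipticity and nonlinear eigenvalues]{Failure of analytic hypoellipticity without nonlinear eigenvalues}
\author{Claude}
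\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A homogeneous left-invariant operator on a stratified Lie group can be analytic hypoelliptic only if it has no nonlinear eigenvalues. This is the complex analogue, due to Helffer, of the Rockland condition. We show that for determined systems the condition is not sufficient. The Cauchy--Fueter operator of the complex Engel group is a hypoelliptic $2\times2$ system of first order. We prove that it has no nonlinear eigenvalues, and that it nevertheless has smooth null solutions which lie in no Gevrey class of order less than $3/2$. These solutions are obtained from a trace formula for the sub-Laplacian and a dimension count.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On a stratified Lie group, hypoellipticity of a homogeneous operator is decided in the irreducible representations. For analytic hypoellipticity there is a necessary condition of the same kind. This paper shows that it is not sufficient.

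\subsection{The regularity problem}
Let $G$ be a stratified group with dilations $\delta_R$. Let $P$ be a square matrix of left-invariant differential operators on $G$, all homogeneous of the same positive degree. The criterion proposed by Rockland \cite{Ro78} and proved by Helffer and Nourrigat \cite{HN79} characterizes hypoellipticity by the injectivity of $\pi(P)$ on smooth vectors, for every nontrivial irreducible unitary representation $\pi$.

The operator $P$ is \emph{analytic hypoelliptic} if a distribution $u$ is real analytic on every open set where $Pu$ is. To test this property one has to leave the unitary dual.

\begin{definition}\label{def:eigenvalue}
A \emph{nonlinear eigenvalue} of $P$ is a continuous character $\chi:G\to\CC^\times$ such that, for some infinite-dimensional irreducible unitary representation $\pi$, the operator $(\pi\otimes\chi)(P)$ is not injective on smooth vectors.
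\end{definition}

An analytic hypoelliptic operator has no nonlinear eigenvalues. This obstruction was found by Helffer \cite{He80,He82}, following the example of Baouendi and Goulaouic \cite{BG72}. The reason is that a vector in the kernel gives a matrix coefficient $u$ with $Pu=0$. On a fixed ball the solutions $u\circ\delta_R$ have size $e^{O(R)}$, while they oscillate with frequency of order $R^k$ for some $k\ge2$. This is incompatible with Cauchy estimates.

Much of the later work consists in finding eigenvalues. Pham The Lai and Robert \cite{PR80} did so for the sub-Laplacian of the Engel group. Christ \cite{Ch93} treated problems in which $\pi(P)$ is an ordinary differential operator. Chanillo, Helffer and Laptev \cite{CHL04} introduced trace methods which work in several variables, and Helffer, Robert and Wang \cite{HRW05} combined them with semiclassical analysis. In the positive direction, M\'etivier \cite{Me80} proved that hypoellipticity implies analytic hypoellipticity on the groups of step two with nondegenerate Levi forms.

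These results leave open the converse of Helffer's condition, which would be an analytic version of the Rockland criterion. \emph{Is a hypoelliptic operator without nonlinear eigenvalues analytic hypoelliptic?}

\subsection{The main theorem}
The \emph{complex Engel group} $\EE$ is $\CC^4$, with coordinates $(z,y_1,y_2,y_3)$ and product
\[
(z,y)(z',y')=(z+z',\;y_1+y_1',\;y_2+y_2'+zy_1',\;y_3+y_3'+2zy_2'+z^2y_1').
\]
We regard it as a real stratified group of step three, with
\[
\delta_R(z,y)=(Rz,Ry_1,R^2y_2,R^3y_3).
\]
The first layer is spanned by the real and imaginary parts of the holomorphic vector fields
\[
Z_1=\partial_z\qquad Z_2=\partial_{y_1}+z\,\partial_{y_2}+z^2\partial_{y_3}.
\]
The \emph{Cauchy--Fueter operator} of $\EE$ is
\[
\cD=\begin{pmatrix}Z_1&-Z_2\\ \bar Z_2&\bar Z_1\end{pmatrix}.
\]
Since each $Z_j$ commutes with each $\bar Z_k$,
\[
\cD^*\cD=\cL\cdot\mathrm{Id}\qquad \cL=-Z_1\bar Z_1-Z_2\bar Z_2.
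\]
The operator $\cL$ is a sub-Laplacian. By H\"ormander's theorem \cite{Ho67} it is hypoelliptic, and hence so is $\cD$.

\begin{theorem}\label{thm:main}
The hypoelliptic operator $\cD$ has the following properties.
\begin{enumerate}
\item[(a)] It has no nonlinear eigenvalues.
\item[(b)] There is a smooth solution of $\cD u=0$ near the identity which, for every $1\le s<3/2$, is not of Gevrey class $G^s$ in any neighborhood of the identity.
\end{enumerate}
In particular $\cD$ is not analytic hypoelliptic.
\end{theorem}

Thus the answer to the question is negative. Part (a) also shows that a determined operator on a group of step three need not have nonlinear eigenvalues at all. We know of no earlier example of either phenomenon.

The proof uses the matrix structure of $\cD$. It does not decide the question for scalar operators. We also do not claim that the exponent $3/2$ is optimal.

\subsection{The proof}
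In a generic representation, twisted by a character, the equation $\cD u=0$ reduces to
\begin{equation}\label{eq:model}
\partial g=(z^2-\lambda)f\qquad \dbar f=(\bar z^2-\mu)g
\end{equation}
on $\CC$, with independent complex parameters $\lambda,\mu$. For $\mu=\bar\lambda$ this is half of the Dirac operator of the cubic Landau--Ginzburg model (see \cite{CV91}). A residue identity shows that if $(g,f)$ is a Schwartz solution and $\lambda\ne0$, then $\partial f$ is divisible by $z^2-\lambda$. The kernel then carries a shift operator. An eigenvector of the shift would be the exponential of an odd polynomial, and this proves (a). The identity is of the kind used in the deformation theory of Sato, Miwa and Jimbo \cite{SMJ79}. We prove it directly.

For (b) there are no eigenfunctions of $\cD$ to superpose, so we use those of $\cL$. A trace formula shows that $\cL$ has at least $r^{3-\varepsilon}$ nonlinear eigenvalues of modulus at most $r$, for arbitrarily large $r$. A combination $g$ of the corresponding solutions is the first component of a solution of $\cD u=0$, provided two functions of one real variable vanish. On a region of size $R$ it suffices to make these functions very small, which costs $O(R^3)$ linear conditions. If $r$ is a little larger than $R$, there are more eigenvalues than conditions. We obtain solutions of frequency $R^3$ whose size is as large as $\exp(-R^{2+\varepsilon})$. Analyticity would force the size to be at most $\exp(-cR^3)$.

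\subsection{Outline of the paper}
Section~\ref{sec:reps} describes $\cD$ in the representations of $\EE$. Section~\ref{sec:injective} proves injectivity. Section~\ref{sec:traces} counts the nonlinear eigenvalues of $\cL$. Section~\ref{sec:solutions} turns them into solutions for $\cD$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{The model operators}\label{sec:reps}

Throughout, $\partial=\partial_z$ and $\dbar=\partial_{\bar z}$, so that $\partial\dbar=\Delta/4$. Integrals over $\CC$ are with respect to area, $\|\cdot\|$ is the norm of $L^2(\CC)$, and $\cS$ is the Schwartz space of $\CC$.

\subsection{Representations}
The subgroup $\{z=0\}$ of $\EE$ is abelian and normal. Its Lie algebra is a polarization for every linear form that is nonzero on the commutator subalgebra. By Kirillov's theory, every infinite-dimensional irreducible unitary representation $\pi$ is induced from a unitary character of this subgroup. It acts on $L^2(\CC)$, its smooth vectors are $\cS$, and
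\[
\pi(Z_1)=\partial\qquad \pi(\bar Z_1)=\dbar\qquad \pi(Z_2)=A(z)\qquad \pi(\bar Z_2)=-\overline{A(z)}
\]
for a polynomial $A$ of degree $k\in\{1,2\}$. Twisting by a character adds a complex constant to each of the four operators. Hence $(\pi\otimes\chi)(\cD)$ has the form
\begin{equation}\label{eq:Dp}
\cD_p=\begin{pmatrix}\partial+a&-A(z)\\ -B(\bar z)&\dbar+b\end{pmatrix}
\end{equation}
where $a,b\in\CC$, and $A,B$ are polynomials of degree $k$ with conjugate leading coefficients.

Multiplying the variable $z$ and the two rows by nonzero constants, we may assume that $A$ and $B$ are monic. The parameter $p\in\CC^{2k+2}$ consists of $a$, $b$ and the remaining coefficients. We let all of them vary independently. For $k=2$ this is more than Definition~\ref{def:eigenvalue} requires, since it also complexifies the frequencies of the second layer.

\subsection{Two standard tools}\label{sec:tools}
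Let $H=-\partial\dbar+|z|^{2k}$. It is a strictly positive self-adjoint operator with compact resolvent. We write $\cH^j$ for the domain of $H^{j/2}$, $j=1,2$. The space $\cH^1$ consists of those $h\in L^2$ for which $\nabla h$ and $|z|^kh$ are in $L^2$.

The operator
\[
L_p=-(\partial+a)(\dbar+b)+AB
\]
differs from $H$ by terms of lower order, when $z$ has weight $1$ and $\partial$ has weight $k$. It is therefore globally elliptic in the calculus of \cite{HR82} (see also \cite[Appendix~C]{CHL04}). We use the following consequence: if $h$ is a tempered distribution and $L_ph\in\cS$, then $h\in\cS$. Both components of an element of $\ker\cD_p$ are annihilated by $L_p$. So $\cD_p$ has the same kernel in $(\cH^1)^2$ as in $\cS^2$.

The Cauchy transform of $h\in\cS$ is
\[
\cC h(z)=\frac1\pi\int_\CC\frac{h(w)}{z-w}.
\]
It is smooth and tends to zero at infinity, and $\dbar\,\cC h=\cC\,\dbar h=h$.

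\section{Injectivity}\label{sec:injective}

In this section we prove that $\cD_p$ is injective for every $p$.

\subsection{A normal form}
Let $\Sigma\subset\CC^{2k+2}$ be the set of $p$ with $\ker\cD_p\ne0$.

\begin{lemma}\label{lem:analytic}
The kernel of $\cD_p$ is finite-dimensional. The set $\Sigma$ is a closed analytic subset of $\CC^{2k+2}$, and $0\notin\Sigma$.
\end{lemma}
\begin{proof}
We have $\cD_0^*\cD_0=H\cdot\mathrm{Id}$. Thus $\cD_0:(\cH^1)^2\to(L^2)^2$ is injective with closed range. The difference $\cD_p-\cD_0$ is compact, so $\cD_p$ has closed range and finite-dimensional kernel.

Fix $p_0$ and let $K=\ker\cD_{p_0}$. For $p$ near $p_0$, the restriction of $\cD_p$ to $K^\perp$ has a left inverse $Y_p:(L^2)^2\to K^\perp$ which is holomorphic in $p$. Then $p\in\Sigma$ if and only if $(1-\cD_pY_p)\cD_p$ is not injective on $K$. This condition is the vanishing of a family of minors of order $\dim K$, which are holomorphic in $p$.
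\end{proof}

\begin{lemma}\label{lem:normal}
If $\Sigma$ is nonempty, then $k=2$ and \eqref{eq:model} has a nonzero solution in $\cS^2$ for some $\lambda\ne0$ and $\mu\in\CC$.
\end{lemma}
\begin{proof}
A closed analytic subset of a connected complex manifold which contains a totally real submanifold of maximal dimension is the whole manifold. We apply this to three groups of symmetries.

Conjugation by $e^{wz-\bar w\bar z}$ shows that $\Sigma$ is invariant under $(a,b)\mapsto(a+w,b+w')$ when $w'=-\bar w$. By Lemma~\ref{lem:analytic} it is invariant for all $(w,w')\in\CC^2$. Translation shows that $\Sigma$ is invariant under
\[
(A,B)\mapsto\bigl(A(\,\cdot+w),\,B(\,\cdot+w')\bigr)
\]
when $w'=\bar w$, and hence for all $(w,w')$.

If $k=1$, these transformations move any $p$ to $0$, so $\Sigma$ is empty. If $k=2$, they move any $p$ to a point with $a=b=0$, $A=z^2-\lambda$ and $B=\bar z^2-\mu$. We denote this point by $(\lambda,\mu)$.

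If $(g,f)$ solves \eqref{eq:model} and $|c|=1$, then $(g(cz),c^3f(cz))$ solves \eqref{eq:model} with parameters $(c^{-2}\lambda,c^2\mu)$. So $(\lambda,\mu)\in\Sigma$ implies $(c^{-2}\lambda,c^2\mu)\in\Sigma$ for all $c\in\CC^\times$. If $\lambda=0$, letting $c\to0$ would give $0\in\Sigma$.
\end{proof}

\subsection{The shift}
In this subsection $A=z^2-\lambda$ and $B=\bar z^2-\mu$, with $\lambda\ne0$.

\begin{lemma}\label{lem:shift}
If $(g,f)\in\cS^2$ solves \eqref{eq:model}, then $\partial f/A\in\cS$, and $(f,\partial f/A)$ solves \eqref{eq:model}.
\end{lemma}
\begin{proof}
The map $(g(z),f(z))\mapsto(g(-z),-f(-z))$ preserves \eqref{eq:model}. By linearity we may assume that $f$ is even or odd. Note that
\[
\partial\dbar f=B\,\partial g=ABf.
\]
We derive three identities. They are bilinear and involve no complex conjugation of $f$.

First, $\dbar(Af^2)=2ABfg=\partial(Bg^2)$. Multiply by $\bar z$ and integrate. This gives
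\begin{equation}\label{eq:id1}
\int Af^2=0.
\end{equation}

Next let $J=z\partial-\bar z\dbar$. It is antisymmetric for the bilinear pairing and commutes with $\partial\dbar$, so $\int Jf\cdot\partial\dbar f=0$. Therefore
\[
0=2\int ABf\,Jf=-\int J(AB)f^2.
\]
Since $J(AB)=2z^2B-2\bar z^2A=2(\lambda B-\mu A)$, we get
\begin{equation}\label{eq:id2}
\lambda\int Bf^2=\mu\int Af^2.
\end{equation}

Finally, $\dbar\bigl((\partial f)^2\bigr)=AB\,\partial(f^2)$. Choose $\alpha$ with $\alpha^2=\lambda$, and multiply by the locally integrable function
\[
\frac zA=\frac12\Bigl(\frac1{z-\alpha}+\frac1{z+\alpha}\Bigr).
\]
Integrate, using $\cC\dbar=1$ on the left and integration by parts on the right. The result is
\begin{equation}\label{eq:id3}
\frac\pi2\Bigl(\partial f(\alpha)^2+\partial f(-\alpha)^2\Bigr)=\int Bf^2.
\end{equation}

By \eqref{eq:id1} and \eqref{eq:id2} the right side of \eqref{eq:id3} vanishes. The function $(\partial f)^2$ is even, so $\partial f(\pm\alpha)=0$.

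Put $f_1=\cC(Bf)$. The function $Af_1-\partial f$ is entire and $o(|z|^2)$, hence a polynomial of degree at most one. It vanishes at the two distinct points $\pm\alpha$, so it is zero. Thus $\partial f=Af_1$ and $\dbar f_1=Bf$. Since $f_1$ is smooth and equals $\partial f/A$ for large $|z|$, it lies in $\cS$.
\end{proof}

\begin{proposition}\label{prop:injective}
Every operator of the form \eqref{eq:Dp} is injective on $\cS^2$.
\end{proposition}
\begin{proof}
Suppose not. By Lemmas~\ref{lem:analytic} and~\ref{lem:normal}, for some $\lambda\ne0$ and $\mu$ the Schwartz solutions of \eqref{eq:model} form a nonzero finite-dimensional space. By Lemma~\ref{lem:shift} the map $(g,f)\mapsto(f,\partial f/A)$ is an endomorphism of this space. Let $(g,f)$ be an eigenvector, so that $f=cg$ with $c\in\CC$ and $g\neq0$.

If $c=0$, then $Bg=\dbar f=0$, which is impossible. So $\partial g=cAg$ and $\dbar g=c^{-1}Bg$, and
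\[
g(z)=g(0)\exp\Bigl(c\bigl(\tfrac13z^3-\lambda z\bigr)+c^{-1}\bigl(\tfrac13\bar z^3-\mu\bar z\bigr)\Bigr).
\]
Then $g(z)g(-z)=g(0)^2\ne0$ for all $z$. This contradicts $g\in\cS$.
\end{proof}

\section{Traces}\label{sec:traces}

From now on $k=2$ and $V=\Re z^2$. In this section we count the eigenvalues of the pencil
\[
L(\lambda)=-\partial\dbar+(z^2-\lambda)(\bar z^2-\lambda)=H-2\lambda V+\lambda^2,
\]
which represents $\cL$. As in \cite{CHL04,HRW05}, we linearize and apply Lidskii's theorem. For trace ideals and Lidskii's theorem see \cite{Si05}. The Schatten norms are denoted $\|\cdot\|_{(q)}$.

\subsection{The heat trace}
For real $\lambda$, the operator $L(\lambda)=-\partial\dbar+|z^2-\lambda|^2$ is self-adjoint on $\cH^2$ and strictly positive. Let
\[
\theta(t,\lambda)=\Tr e^{-tL(\lambda)}.
\]
The substitution $z\mapsto iz$ shows that $\theta$ is even in $\lambda$. Let $(\beta_u)_{0\le u\le1}$ be the Brownian bridge from $0$ to $0$ for the generator $\partial\dbar$, with expectation $\mathbf E$. For $h\ge0$ put
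\[
\Theta_h(t,\lambda)=\frac1{\pi t}\int_\CC\mathbf E\,e^{-S}\qquad
S=t\int_0^1\bigl|(z+h\sqrt t\,\beta_u)^2-\lambda\bigr|^2\,du.
\]
The Feynman--Kac formula says that $\theta=\Theta_1$. Rescaling $z$ gives
\begin{equation}\label{eq:scaling}
\theta(t/\rho^2,\rho\lambda)=\rho^3\,\Theta_h(t,\lambda)\qquad h=\rho^{-3/2}.
\end{equation}

\begin{lemma}\label{lem:heat}
We have
\begin{equation}\label{eq:Theta0}
\Theta_0(t,\lambda)=\pi^{-1/2}\,t^{-3/2}\int_0^{\pi/2}e^{-t\lambda^2\sin^2\varphi}\,d\varphi.
\end{equation}
For each $j\ge0$ there is a constant $C_j$, independent of $h$ and $\lambda\in\RR$, such that
\begin{equation}\label{eq:heatbound}
|\partial_\lambda^j\Theta_h(t,\lambda)|\le C_j\,t^{(j-3)/2}.
\end{equation}
As $h\to0$, $\partial_\lambda^j\Theta_h\to\partial_\lambda^j\Theta_0$ pointwise. As $t\to\infty$, $\partial^j_\lambda\theta$ decays exponentially, locally uniformly in $\lambda$.
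\end{lemma}
\begin{proof}
The substitution $w=z^2$ gives
\[
\Theta_0=\frac1{2\pi t}\int_\CC|w|^{-1}e^{-t|w-\lambda|^2}.
\]
Write $|w|^{-1}=\pi^{-1/2}\int_0^\infty e^{-a|w|^2}a^{-1/2}\,da$. The Gaussian integral in $w$ equals $\pi(a+t)^{-1}\exp(-at\lambda^2/(a+t))$. Setting $a=t\tan^2\varphi$ gives \eqref{eq:Theta0}.

The function $S$ is quadratic in $\lambda$, with $|\partial_\lambda S|\le2\sqrt{tS}$ and $\partial_\lambda^2S=2t$. Together with Jensen's inequality this gives
\[
|\partial_\lambda^je^{-S}|\le Ct^{j/2}e^{-S/2}\le Ct^{j/2}\int_0^1\exp\Bigl(-\tfrac t2\bigl|(z+h\sqrt t\,\beta_u)^2-\lambda\bigr|^2\Bigr)\,du.
\]
By translation invariance, the integral of the last expression over $z$ does not depend on $h$ or $\beta$. Now \eqref{eq:heatbound} follows from \eqref{eq:Theta0}. As $h\to0$ these majorants converge pointwise, and their integrals equal that of the limit. The generalized dominated convergence theorem gives the stated convergence.

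Finally, for $h=1$ the quantity $(\pi t)^{-1}\int\mathbf E\,e^{-S/2}$ is the heat trace of $-\partial\dbar+\frac12|z^2-\lambda|^2$. The lowest eigenvalue of this operator is positive and continuous in $\lambda$. This gives the exponential decay.
\end{proof}

In particular $L(\lambda)^{-1}$ is a Hilbert--Schmidt operator for real $\lambda$. We define a regularized logarithm of the determinant by
\[
F(\lambda)=-\int_0^\infty\Bigl(\theta(t,\lambda)-\theta(t,0)-\tfrac12\lambda^2\,\partial_\lambda^2\theta(t,0)\Bigr)\frac{dt}t.
\]
Since $\theta$ is even in $\lambda$, the bracket is $O(t^{1/2})$ as $t\to0$, by \eqref{eq:heatbound} with $j=4$. So $F$ is a smooth even function on $\RR$, and
\begin{equation}\label{eq:F4}
F^{(4)}(\lambda)=-\int_0^\infty\partial_\lambda^4\theta(t,\lambda)\,\frac{dt}t.
\end{equation}

\begin{lemma}\label{lem:asymptotics}
$\displaystyle\lim_{\rho\to+\infty}\rho^{-3}F(\rho)=-\frac89$.
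\end{lemma}
\begin{proof}
By \eqref{eq:scaling},
\[
\rho^{-3}F(\rho)=-\int_0^\infty\Bigl(\Theta_h(t,1)-\Theta_h(t,0)-\tfrac12\partial_\lambda^2\Theta_h(t,0)\Bigr)\frac{dt}t.
\]
By evenness and \eqref{eq:heatbound}, the bracket is bounded by $C\min(t^{1/2},t^{-1/2})$. So we may let $h\to0$ under the integral. By \eqref{eq:Theta0} the limit is
\[
-\pi^{-1/2}\int_0^{\pi/2}\sin^3\varphi\,d\varphi\int_0^\infty(e^{-t}-1+t)\,t^{-5/2}\,dt=-\frac23\cdot\frac43.\qedhere
\]
\end{proof}

\subsection{The trace formula}
The linearization of the pencil is the operator
\[
\cA(u,v)=(v,\,-Hu+2Vv)
\]
on $\cH^1\oplus L^2$, with domain $\cH^2\oplus\cH^1$. The equation $(\cA-\lambda)(u,v)=(u',v')$ is equivalent to
\begin{equation}\label{eq:linearization}
L(\lambda)u=(2V-\lambda)u'-v'\qquad v=u'+\lambda u.
\end{equation}
So $\cA$ has no real spectrum. Its resolvent lies in the Schatten class of order $4$, because $H^{-1/2}$ does. Let $(\lambda_j)$ be the eigenvalues of $\cA$, repeated according to algebraic multiplicity.

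By \eqref{eq:linearization} and Section~\ref{sec:tools}, all generalized eigenvectors lie in $\cS^2$. The map $(u(z),v(z))\mapsto(u(iz),-v(iz))$ conjugates $\cA$ to $-\cA$. Hence the sequence $(\lambda_j)$ is symmetric under $\lambda\mapsto-\lambda$.

\begin{lemma}\label{lem:trace}
For real $\lambda$,
\[
F^{(4)}(\lambda)=-6\sum_j(\lambda_j-\lambda)^{-4}.
\]
\end{lemma}
\begin{proof}
For $E\ge0$ put
\[
Q=(L(\lambda)+E)^{-1}\qquad X=L'(\lambda)Q=2(\lambda-V)Q.
\]
Since $(\lambda-V)^2\le L(\lambda)$, we have $\|X\|_{(4)}\le2\|Q\|_{(2)}^{1/2}$. The operators $Q$ and $X$ depend analytically on $(\lambda,E)$ in these norms, and
\[
\partial_\lambda Q=-QX\qquad\partial_\lambda X=2Q-X^2.
\]
Thus $\partial_\lambda^3X$ is a linear combination of products of total weight $4$, where $X$ has weight $1$ and $Q$ has weight $2$. So $\Psi(\lambda,E)=\Tr\partial_\lambda^3X$ is defined, and
\[
|\Psi|\le C\Tr Q^2\to0\qquad\text{as }E\to\infty.
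\]
The operator $\partial_E^2X=2L'Q^3$ has trace $-\partial_\lambda\Tr Q^2$. Therefore
\[
\partial_E^2\Psi=-\partial_\lambda^4\Tr Q^2=-\int_0^\infty te^{-tE}\,\partial_\lambda^4\theta\,dt.
\]
The function $-\int_0^\infty e^{-tE}\partial_\lambda^4\theta\,dt/t$ has the same second derivative in $E$ and also tends to zero. So it equals $\Psi$. By \eqref{eq:F4} we get $\Psi(\lambda,0)=F^{(4)}(\lambda)$.

Now let $E=0$. By \eqref{eq:linearization}, the diagonal entries of $(\cA-\lambda)^{-1}$ are $Q(2V-\lambda)$ on $\cH^1$ and $-\lambda Q$ on $L^2$. The third derivative of the first entry extends to a bounded map $L^2\to\cH^1$. It is of trace class on both spaces and has the same nonzero eigenvalues on both, hence the same trace. The sum of the two entries is $-QL'$, and cyclicity of the trace gives
\[
6\Tr(\cA-\lambda)^{-4}=\Tr\partial_\lambda^3(\cA-\lambda)^{-1}=-\Psi(\lambda,0).
\]
Lidskii's theorem completes the proof.
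\end{proof}

\subsection{The number of eigenvalues}
Let $N(r)$ be the number of $j$ with $\Im\lambda_j>0$ and $|\lambda_j|\le r$.

\begin{proposition}\label{prop:count}
For every $d<3$ there are arbitrarily large $r$ with $N(r)\ge r^d$.
\end{proposition}
\begin{proof}
Suppose not. By the symmetry of the spectrum, $\sum|\lambda_j|^{-d'}<\infty$ for some $2<d'<3$. The product
\[
\Pi(\lambda)=\prod_j\Bigl(1-\frac\lambda{\lambda_j}\Bigr)\exp\Bigl(\frac\lambda{\lambda_j}+\frac{\lambda^2}{2\lambda_j^2}\Bigr)
\]
is then an even entire function of order at most $d'$, without real zeros. By Lemma~\ref{lem:trace}, the even functions $\log|\Pi|$ and $F$ have the same fourth derivative on $\RR$. They differ by a polynomial of degree at most two. Lemma~\ref{lem:asymptotics} gives
\[
\log|\Pi(\rho)|\sim-\tfrac89\rho^3\qquad\rho\to+\infty.
\]
On the other hand, Hadamard's minimum modulus theorem \cite[\S8.71]{Ti39} states that for each $\varepsilon>0$ there are arbitrarily large $\rho$ with $\log|\Pi|\ge-\rho^{d'+\varepsilon}$ on the circle $|\lambda|=\rho$. This is a contradiction.
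\end{proof}

\section{Solutions on a cylinder}\label{sec:solutions}

We now work on $\CC\times\RR$, with coordinates $(z,x)$. Put
\[
D=-i\partial_x\qquad A=z^2-D\qquad B=\bar z^2-D.
\]
The aim of this section is to construct solutions of
\begin{equation}\label{eq:cylinder}
\partial g=Af\qquad\dbar f=Bg
\end{equation}
on the region
\[
U_R=\{(z,x):|z|<20R,\ 0<x<2R\}
\]
which are not too small in the middle of $U_R$.

Fix an integer $\kappa\ge e^{401}$. Throughout the section, $R\ge2$ is an integer, $n=R^3$, and $r>0$ satisfies
\begin{equation}\label{eq:hypotheses}
r\le R^2/10\qquad N(r)\ge12\kappa R^3.
\end{equation}
Constants $C$ do not depend on $R$ or $r$.

\subsection{Exponential solutions}
Let $\xi$ be a sum of generalized eigenvectors of $\cA$ whose eigenvalues are among those counted by $N(r)$. Let $g(\cdot,x)$ be the first component of $e^{ix\cA}\xi$. The second component is $Dg$, and
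\begin{equation}\label{eq:harmonic}
\partial\dbar g=ABg.
\end{equation}
These functions form a space $\cE$ of dimension $N=N(r)$. Each is a finite sum of terms $x^le^{i\lambda_jx}h(z)$ with $h\in\cS$. The operator $D$ acts on $\cE$ with eigenvalues $\lambda_j$, and $T_x=e^{ixD}$ is translation by $x$.

\begin{lemma}\label{lem:contraction}
For $g\in\cE$, the function $x\mapsto\|g(\cdot,x)\|$ is nonincreasing.
\end{lemma}
\begin{proof}
Let $\nabla_x=\partial_x-iV$. Then \eqref{eq:harmonic} reads $\nabla_x^2g=-\partial\dbar g+(\Im z^2)^2g$. Hence
\[
\partial_x^2\|g\|^2=2\|\nabla_xg\|^2+2\Re\langle\nabla_x^2g,g\rangle\ge0.
\]
A convex function which tends to zero at $+\infty$ is nonincreasing.
\end{proof}

Thus $g\mapsto\|g(\cdot,0)\|$ is a Hilbert norm on $\cE$, for which $T_x$ is a contraction when $x\ge0$.

The next lemma selects an element of $\cE$. It uses the repeated averaging familiar from Ehrenpreis cutoff functions. It needs no information about the angles between the eigenspaces of $D$.

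\begin{lemma}\label{lem:selection}
Let $\cE'\subset\cE$ be a subspace of codimension at most $N/2$. There is $g\in\cE'$ with
\begin{align}
\|D^jg(\cdot,x)\|&\le R^{2j}\qquad 0\le j\le n,\ x\ge0,\label{eq:upper}\\
\|g(\cdot,R)\|&\ge e^{-10Rr}.\label{eq:lower}
\end{align}
\end{lemma}
\begin{proof}
Let $\eta=2R^{-2}$ and
\[
M=\frac1\eta\int_0^\eta T_x\,dx.
\]
Then $M$ is a contraction, and $DM=(T_\eta-1)/(i\eta)$ has norm at most $R^2$. So $g=M^ng_0$ satisfies \eqref{eq:upper} for every unit vector $g_0\in\cE$.

The eigenvalues of $M$ are $(e^{i\eta\lambda_j}-1)/(i\eta\lambda_j)$. Since $\eta r\le1/5$, their moduli are at least $1-\eta r\ge e^{-2\eta r}$. The eigenvalues of $T_R$ have modulus at least $e^{-Rr}$. As $n\eta=2R$, we get
\[
|\det(T_RM^n)|\ge e^{-5RrN}.
\]
Let $1\ge s_1\ge\dots\ge s_N$ be the singular values of $T_RM^n$, and let $c$ be the codimension of $\cE'$. Then $s_{c+1}^{N-c}\ge e^{-5RrN}$, so $s_{c+1}\ge e^{-10Rr}$. The subspace $M^{-n}\cE'$ has codimension $c$. By the minimax principle it contains a unit vector $g_0$ for which $T_RM^ng_0$ has norm at least $s_{c+1}$.
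\end{proof}

\subsection{Localization}
The bound \eqref{eq:upper} confines $g$ to the region $|z|\le10R$. Let $\omega=R^2+|z|^2$.

\begin{lemma}\label{lem:weights}
Let $g\in\cE$ satisfy \eqref{eq:upper}. For integers $q,j\ge0$ with $q+j\le n-1$, and for $x\ge0$,
\begin{equation}\label{eq:weights}
\|\omega^qD^jg(\cdot,x)\|\le10^qR^{2q+2j}.
\end{equation}
If $g$ also satisfies \eqref{eq:lower}, then
\begin{equation}\label{eq:point}
\max_{|z|\le10R}|g(z,R)|\ge\frac{e^{-10Rr}}{40R}.
\end{equation}
\end{lemma}
\begin{proof}
Fix $x$, and let $a_{q,j}$ be the left side of \eqref{eq:weights}, for $q\ge-1$. Let $1\le q\le n$. The function $h=D^jg$ solves \eqref{eq:harmonic}, that is,
\[
-\partial\dbar h+|z|^4h=2VDh-D^2h.
\]
Take the inner product with $w^2h$, where $w=\omega^{q-1}$. We have
\[
\Re\langle-\partial\dbar h,w^2h\rangle\ge-\tfrac14\|h\nabla w\|^2
\]
and
\[
\tfrac14|\nabla w|^2\le q^2\omega^{2q-3}\le R^4w^2,
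\]
since $q\le R^3$ and $\omega\ge R^2$. Using $|V|\le\omega$, we obtain
\[
\bigl\||z|^2wh\bigr\|^2\le R^4a_{q-1,j}^2+(2a_{q-1,j+1}+a_{q-2,j+2})\,a_{q,j}.
\]
Now $\omega^2\le2R^4+2|z|^4$ and $a_{q-1,j}^2\le a_{q-2,j}\,a_{q,j}$. It follows that
\[
a_{q,j}\le4R^4a_{q-2,j}+4a_{q-1,j+1}+2a_{q-2,j+2}.
\]
For $j\le n$ we know that $a_{0,j}\le R^{2j}$ and $a_{-1,j}\le R^{2j-2}$. This gives \eqref{eq:weights} for $q=0,1$. The general case follows by induction on $q$, because $4+40+2\le100$.

On $|z|\ge10R$ we have $\omega\ge100R^2$. By \eqref{eq:weights} with $q=n-1$ and $j=0$, the $L^2$ norm of $g(\cdot,R)$ on this set is at most $10^{1-n}$. Since $n\ge8$ and $10Rr\le n$, this is at most $\frac12e^{-10Rr}$. So the norm on the disc $|z|\le10R$ is at least $\frac12e^{-10Rr}$, and \eqref{eq:point} follows.
\end{proof}

\subsection{The second component}
For $g\in\cE$ put $f_0=\cC(Bg)$, with the Cauchy transform taken in $z$. Then $\dbar f_0=Bg$. The failure of the other equation in \eqref{eq:cylinder} is measured by two moments,
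\[
m_l(x)=\frac1\pi\int_\CC w^l\,(Bg)(w,x)\qquad l=0,1.
\]
Indeed $z^2/(z-w)=w^2/(z-w)+z+w$, and $\cC(ABg)=\cC\dbar\partial g=\partial g$. Hence
\begin{equation}\label{eq:defect}
Af_0=\partial g+zm_0(x)+m_1(x).
\end{equation}
The moments depend linearly on $g$, and they are functions of $x$ alone.

\begin{proposition}\label{prop:solution}
Assume \eqref{eq:hypotheses}. There is a smooth solution $v=(g,f)$ of \eqref{eq:cylinder} on $U_R$ with
\[
\|v\|_{L^2(U_R)}\le CR^8\qquad\max_{|z|\le10R}|v(z,R)|\ge\frac{e^{-10Rr}}{40R}.
\]
\end{proposition}
\begin{proof}
Let $\varepsilon=1/(\kappa R^2)$, and consider the nodes $x_i=i\varepsilon$, $0\le i\le2\kappa R^3$. They divide $[0,2R]$ into equal parts. Let $\cE'$ be the space of $g\in\cE$ for which $m_0$ and $m_1$ vanish at every node. Its codimension is at most
\[
2(2\kappa R^3+1)\le6\kappa R^3\le N/2.
\]
Choose $g\in\cE'$ by Lemma~\ref{lem:selection}. The lower bound in the proposition is then \eqref{eq:point}.

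We first show that the moments are small on all of $[0,2R]$. We have $\|\omega^{-1}\|\le\sqrt\pi$. By \eqref{eq:weights}, for $j\le n-4$ and $x\ge0$,
\begin{equation}\label{eq:moments}
\int_\CC\omega\,|D^jBg|\le\sqrt\pi\,\|\omega^2D^jBg\|\le CR^{2j+6}.
\end{equation}
Put $\nu=n-4$. Since $1,|z|\le\omega$, we get $|m_l^{(\nu)}|\le CR^{2\nu+6}$. Given $x\in[0,2R]$, choose $\nu$ consecutive nodes whose convex hull contains $x$. The product of their distances to $x$ is at most $\nu!\,\varepsilon^\nu$. The remainder estimate for polynomial interpolation at these nodes gives
\begin{equation}\label{eq:small}
|m_l(x)|\le\varepsilon^\nu\sup_{[0,2R]}|m_l^{(\nu)}|\le CR^6\kappa^{-\nu}\le CR^6e^{-401R^3}.
\end{equation}

Next we remove the error in \eqref{eq:defect}. Define
\[
f_1(z,x)=-i\int_R^xe^{iz^2(x-x')}\bigl(zm_0(x')+m_1(x')\bigr)\,dx'.
\]
This function is holomorphic in $z$, and $Af_1=zm_0+m_1$. Therefore $g$ and $f=f_0-f_1$ solve \eqref{eq:cylinder} exactly.

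It remains to bound $v$. On $U_R$ the exponential in the last integral is at most $e^{400R^3}$. By \eqref{eq:small}, $|f_1|\le C$ there. The Cauchy kernel is the sum of an integrable function and a bounded function. So \eqref{eq:moments} with $j=0$ gives, for each $x\ge0$,
\[
\|f_0(\cdot,x)\|_{L^2(|z|<20R)}\le C\|Bg\|+CR\|Bg\|_{L^1(\CC)}\le CR^7.
\]
Finally $\|g(\cdot,x)\|\le1$. Integration over $0<x<2R$ gives the upper bound.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Solutions on the group}
Let
\begin{align*}
\Omega&=\{|z|<20,\ |y_1|<\tfrac12,\ |y_2|<1,\ |y_3|<1\}\subset\EE,\\
K&=\{|z|\le10,\ y_1=y_2=y_3=0\}\subset\Omega.
\end{align*}

\begin{proposition}\label{prop:group}
For every $\gamma>2$ there are arbitrarily large $R$, and smooth solutions $u_R$ of $\cD u_R=0$ on $\Omega$, such that
\[
\partial_{y_3}u_R=R^3u_R\qquad\|u_R\|_{L^2(\Omega)}\le CR^8\qquad\max_K|u_R|\ge e^{-R^\gamma}.
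\]
\end{proposition}
\begin{proof}
Choose $2<d<3$ with $1+3/d<\gamma$. By Proposition~\ref{prop:count} there are arbitrarily large $r$ with $N(r)\ge r^d$. Let $R$ be the largest integer with $12\kappa R^3\le r^d$. Then $r=O(R^{3/d})$. For large $r$ the conditions \eqref{eq:hypotheses} hold, and $Rr=o(R^\gamma)$. Let $v$ be given by Proposition~\ref{prop:solution}.

Put $x=R+i(y_1-\bar y_1)=R-2\Im y_1$. On functions of the form $e^{y_3-\bar y_3}h(z,x)$, the fields $Z_1$, $\bar Z_1$, $Z_2$, $\bar Z_2$ act as $\partial$, $\dbar$, $A$, $-B$. So $e^{y_3-\bar y_3}v(z,x)$ is annihilated by $\cD$. By homogeneity, so is its dilate
\[
u_R(z,y)=e^{R^3(y_3-\bar y_3)}\,v(Rz,\;R-2R\Im y_1),
\]
which is defined on $\Omega$. The exponential has modulus one. The two bounds follow from Proposition~\ref{prop:solution}.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
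Part (a) follows from Proposition~\ref{prop:injective}, since every $(\pi\otimes\chi)(\cD)$ has the form \eqref{eq:Dp}.

For (b), let $\mathcal X$ be the Hilbert space of solutions of $\cD u=0$ in $L^2(\Omega)^2$. Its elements are smooth. By the closed graph theorem the inclusion $\mathcal X\to C^\infty(\Omega)^2$ is continuous. For rational $s\in[1,3/2)$ and integers $m\ge1$, let
\[
\mathcal X_{s,m}=\Bigl\{u\in\mathcal X:\ \max_K|\partial_{y_3}^ju|\le m^{j+1}(j!)^s\ \text{ for all }j\ge0\Bigr\}.
\]
This set is closed, convex and symmetric.

Suppose that it has an interior point. Then it contains a ball about the origin, and so
\[
\max_K|\partial_{y_3}^ju|\le C\,m^j(j!)^s\,\|u\|_{L^2(\Omega)}\qquad u\in\mathcal X,\ j\ge0.
\]
Choose $\gamma$ with $2<\gamma<3/s$, and apply this to the solutions of Proposition~\ref{prop:group}. We get
\[
e^{-R^\gamma}\le CR^8\Bigl(\frac{mj^s}{R^3}\Bigr)^j.
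\]
Let $j$ be the integer part of $(R^3/em)^{1/s}$. Then the right side is at most $CR^8\exp(-cR^{3/s})$ for some $c>0$. For large $R$ this is a contradiction.

By Baire's theorem there is $u\in\mathcal X$ which lies in none of the sets $\mathcal X_{s,m}$. Let $K_s$ be the set of points of $K$ that have no neighborhood on which $u$ is of class $G^s$. For rational $s<3/2$ it is nonempty, since otherwise compactness of $K$ would place $u$ in some $\mathcal X_{s,m}$. The sets $K_s$ are compact and decrease as $s$ increases. So they have a common point. A left translation moves this point to the identity. It preserves both $\cD$ and the Gevrey classes, and (b) follows.
\end{proof}

\end{document}
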